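\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\polylog}{polylog}

\title{Dequantizing Local Distributed Algorithms\\ Below the Square-Root Bound}
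\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many rounds can a quantum network save when it solves a locally checkable
problem? The best known limit for general graphs, due to Balliu et
al.~[SODA'26], is that $T$ quantum rounds can be replaced by $\tO(\sqrt{nT})$
classical rounds. They left open whether this is tight. We show that it is not.
Our simulation reroutes a graph separator at random, so that monogamy of
entanglement makes the outputs on the separator easy to sample classically. It
gives the following two results, with no limit on the number of qubits.
\begin{itemize}
\item Every locally checkable labeling problem with a $T$-round quantum-\LOCAL
algorithm has a deterministic \LOCAL algorithm with $\tO(n^{1/3}T^{2/3})$ rounds.
\item On graphs of polynomial growth with exponent $1\le\alpha<3$, the bound
becomes $\tO(T^{2/(3-\alpha)})$. On these graphs, which include two-dimensional
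grids with arbitrary inputs, quantum and deterministic classical algorithms solve
the same locally checkable labeling problems in polylogarithmic time.
\end{itemize}
\end{abstract}

\section{Introduction and Related Work}

A basic question about distributed graph algorithms is whether quantum
communication reduces the \emph{distance} over which nodes must coordinate. For
unrestricted problems the saving can be as large as possible: Le Gall, Nishimura,
and Rosmanis~\cite{LNR19} gave a problem that takes $O(1)$ quantum rounds and
$\Omega(n)$ classical rounds. Its solutions, however, can only be verified
globally. Most of the theory concerns problems whose solutions can be verified
locally, and especially the \emph{locally checkable labelings} (LCLs) of Naor and
Stockmeyer~\cite{NS95}.

Quantum advantage for LCLs was established only recently. Balliu et
al.~\cite{BCd26} constructed an LCL that takes $O(\log n)$ quantum rounds and
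$\Omega(\log n\cdot\log^{0.99}\log n)$ classical rounds. Flin, Li, and
Suomela~\cite{FLS26} showed that all LCLs of classical complexity $O(\log^* n)$
take $O(1)$ quantum rounds. In the other direction, Balliu et
al.~\cite[Theorem~1.2]{BCd26} proved that an LCL with a $T$-round quantum
algorithm has a classical algorithm with $\tO(\sqrt{nT})$ rounds, where $\tO$
hides $\polylog n$ factors. They left the following question open, noting that an
improvement needs ``\emph{techniques that do not generalize far beyond
quantum-LOCAL}.''

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textsc{Open Problem} (Balliu et al.~\cite[Section 1.4]{BCd26}) \ Is the
$\tO(\sqrt{nT})$ classical simulation of $T$-round quantum algorithms for LCLs
tight?
\end{minipage}}
\end{center}

Stronger limits are known on trees~\cite{ACd25,DKL24,dL26} and for particular
problems, such as approximate coloring~\cite{CdG24} and linear
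programs~\cite{BCC25}. Like the square-root bound, they use only that quantum
outputs are non-signaling, or independent at a distance. Arguments specific to
quantum theory have recently been found for restricted kinds of algorithms that
color cycles~\cite{CFG26,GL26}.

\paragraph{The \textsf{LOCAL} Model:} The nodes of an $n$-node graph $G=(V,E)$
know $n$ and have distinct $O(\log n)$-bit identifiers~\cite{Lin92}. In each
synchronous round they exchange messages with their neighbors. Neither message
size nor local computation is restricted, so a $t$-round algorithm is just a map
from radius-$t$ views to outputs. In a randomized algorithm, each node also has
private random bits.

\paragraph{The Quantum-\textsf{LOCAL} Model:} Here the nodes may store, process,
and send any finite number of qubits~\cite{GKM09}. As in~\cite{BCd26}, they start
with no shared entanglement and no shared randomness. An algorithm \emph{solves}
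a problem if its output is valid with probability at least $1-1/n$.

\subsection{Our Contributions}

Our first result answers the open problem in the negative.

\begin{theorem}\label{thm:general}
If an LCL can be solved in $T\ge1$ rounds of quantum-\LOCAL, then it can be solved
in $\tO(n^{1/3}T^{2/3})$ rounds of deterministic \LOCAL.
\end{theorem}

Up to logarithms, this improves the previous bound by a factor $(n/T)^{1/6}$ for
every $T\le n$. The absence of shared resources is necessary, since some LCL takes
$O(\log n)$ rounds with shared randomness and $\Omega(\sqrt n)$ rounds without
it~\cite{BGK25}. We do not prove that the exponent $1/3$ is optimal.

Read backwards, the theorem turns classical lower bounds into quantum ones.

\begin{corollary}\label{cor:lower}
Let $\gamma>1/3$. An LCL that needs $\Omega(n^{\gamma})$ deterministic \LOCAL
rounds needs $\widetilde\Omega(n^{(3\gamma-1)/2})$ quantum rounds.
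\end{corollary}

For example, a classical lower bound of $\Omega(\sqrt n)$ gives a quantum lower
bound of $\widetilde\Omega(n^{1/4})$. The square-root simulation gives nothing in
this case.

Our second result removes the polynomial dependence on $n$ when the graph has
fewer than three dimensions. A graph family has \emph{growth exponent} $\alpha$ if
all its balls of radius $\rho\ge1$ have $O(\rho^\alpha)$ nodes.

\begin{theorem}\label{thm:growth}
Fix a graph family with growth exponent $1\le\alpha<3$. If an LCL can be solved on
this family in $T\ge1$ rounds of quantum-\LOCAL, then it can be solved on this
family in $\tO(T^{2/(3-\alpha)})$ rounds of deterministic \LOCAL.
\end{theorem}

On two-dimensional grids, with any inputs, the quantum speedup is therefore at
most quadratic, up to $\polylog n$ factors. Both theorems are special cases of the
next one, which also allows unbounded degrees and large output labels.

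\begin{theorem}\label{thm:main}
For every integer $r\ge1$ there is a constant $C$ with the following property.
Consider a problem with $b$-bit outputs and checking radius $r$, a quantum-\LOCAL
algorithm with $T\ge r$ rounds, and a number $D\ge T$. There is a randomized
\LOCAL algorithm with $\tO(D)$ rounds that fails with probability at most
$\delta+n^{-2}$ on every instance on which the quantum algorithm fails with
probability at most $\delta$ and
\begin{equation}\label{eq:volume}
|B_G(v,CD\log n)|\le \frac{D^3}{C\,b\,T^2\log^2 n}\qquad\text{for all }v\in V.
\end{equation}
For $\delta\le1/n$, a deterministic algorithm solves all these instances in
$\tO(D)$ rounds.
\end{theorem}

\subsection{Overview of the Method}

We begin as Balliu et al.~\cite{BCd26} do. Remove a separator $S$ of about $n/D$
nodes that leaves pieces of diameter about $D$. If the quantum outputs on $S$ can
be sampled, then each piece can be completed by exhaustive search. They choose $D$
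so large that $S$ is small enough to sample directly. For smaller $D$, the outputs
on $S$ may have long-range quantum correlations, because the measurements on $S$
may teleport qubits along it.

We cut $S$ a second time, using about $nT/D^2$ of its nodes, and destroy the
entanglement across these cuts. To do so, we use our freedom to move the
separator. A short stretch of $S$ can be replaced by the surface of a tube around
it, and the two choices measure disjoint sets of qubits. If a fair coin makes the
choice, the stretch acts as a \emph{$2$-extendible} channel: its output can be
produced twice from one input. After $\ell$ such stretches the channel is
$2^\ell$-extendible, and monogamy of entanglement forces it to act almost
classically.

Monogamy bounds usually depend on the dimension of the quantum systems, which is
unbounded here. We replace the dimension by the number of \emph{output bits} at
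the cut. For constant $b$, a cut with $h$ nodes then needs $O(h\log n)$ stretches,
each of length $O(T)$. All of them fit within distance $D$ when
$T\cdot nT/D^2\approx D$, which is where the cube root comes from. Finally, we
remove the randomness by the method of conditional expectations along a network
decomposition, as in Ghaffari, Harris, and Kuhn~\cite{GHK18}.

\subsection{Organization of the Paper}

Section~\ref{sec:model} fixes notation and states the tools we use.
Section~\ref{sec:quantum} proves two dimension-free lemmas about quantum systems.
Section~\ref{sec:separator} constructs the random separator, and
Section~\ref{sec:break} shows that it breaks entanglement.
Section~\ref{sec:algorithm} gives the classical algorithm and proves the results
above. Appendix~\ref{app:carving} proves the form of ball carving that we need.

\section{Model and Definitions}\label{sec:model}

\paragraph{Notation:} We assume $n\ge2$, and $\log$ has base two. For a graph $H$,
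let $B_H(A,\rho)$ be the set of nodes within distance $\rho$ of a node or set $A$.
The graph $H^k$ joins nodes at distance at most $k$. The diameter of a set is
always measured in the whole graph. Two sets \emph{touch} if they intersect or are
joined by an edge.

\paragraph{Locally Checkable Problems:} Each node has an input and must output one
of at most $2^b$ labels, where $b\ge1$. The problem has \emph{checking radius} $r$
if a labeling is valid exactly when every node accepts its labeled radius-$r$
neighborhood. LCLs are the case in which $r$, the degrees, and the alphabets are
bounded by constants. Half-edge labels are stored at their nodes.

\paragraph{Quantum Algorithms:} By deferring measurements, we can view a $T$-round
algorithm as a unitary $U$ applied to a product vector
$\Omega=\bigotimes_{v\in V}\Omega_v$, followed by reading each node's output
register. Here $\Omega_v$ is the initial state of all qubits that start at $v$,
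which we call the \emph{register} of $v$. A set of nodes also denotes the set of
their registers. Let $P_v^a$ be the projector onto ``$v$ outputs $a$,'' conjugated
by $U$ so that it acts on the initial state. We use only these standard facts.
\begin{itemize}
\item The projective measurement $(P_v^a)_a$ acts only on $B_G(v,T)$. It can be
determined, together with the initial states of these registers, from the
radius-$O(T)$ view of $v$.
\item All the $P_v^a$ commute. Measuring all of them on $\Omega$ gives the output
distribution $\mu$ of the algorithm.
\end{itemize}
To \emph{measure a node} $v$ means to apply $(P_v^a)_a$ and keep the projected
state. Measuring the nodes of any set $W$ on $\Omega$, in any order, samples the
marginal of $\mu$ on $W$.

\paragraph{Channels:} We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$
for the trace norm. Distances between states are in trace norm. A \emph{channel}
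is a completely positive trace-preserving map; it does not increase the trace norm
of any operator. A state is \emph{separable} over a list of systems if it is a
finite mixture of tensor products of states of these systems. A channel is
\emph{measure-and-prepare} if it measures its input and outputs a state that
depends only on the outcome. Applied to one side of a bipartite state, such a
channel gives a separable state.

\begin{definition}[Extendible channel]
A channel $\cN$ is \emph{$k$-extendible} if there is a channel with the same input
and $k$ output systems such that keeping any one of the outputs gives $\cN$.
\end{definition}

Every channel is $1$-extendible. A $k$-extendible channel followed by a
$k'$-extendible channel is $kk'$-extendible: apply the second extension to each
output of the first.

\paragraph{Network Decomposition:} We use the following theorem, and a consequence
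of it that is proved in Appendix~\ref{app:carving}.

\begin{theorem}[Rozho\v{n} and Ghaffari~\cite{RG20}]\label{thm:nd}
In $\polylog n$ deterministic \LOCAL rounds, one can color the nodes of a graph
with $O(\log n)$ colors so that every monochromatic connected component has
diameter $\polylog n$.
\end{theorem}

\begin{lemma}[Ball carving]\label{lem:carving}
Let $H$ have at most $n$ nodes, let $k\ge1$ be an integer, let $0<\eps\le1$, and
put $d=4k\log n/\eps$. In $\tO(d)$ deterministic rounds on $H$, one can partition
its nodes into clusters and a leftover set $Z$ such that:
\begin{enumerate}
\item The clusters have diameter at most $d$ and pairwise distance greater than $k$.
\item Every set $A$ of nodes satisfies $|A\cap Z|\le\eps\,|B_H(A,d)|$.
\end{enumerate}
\end{lemma}

\section{Two Dimension-Free Lemmas}\label{sec:quantum}

The first lemma concerns a chain of four commuting projectors whose middle starts
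in a product state. It says that the chain couples its two ends through an
operator of approximately low rank.

\begin{lemma}\label{lem:rank}
Let $M_1,M_2,M_3,M_4$ be commuting projectors acting on the systems $AR_1$,
$R_1R_2$, $R_2R_3$, and $R_3B$, respectively. Let
$\phi=\phi_1\otimes\phi_2\otimes\phi_3$ be a product of unit vectors of
$R_1,R_2,R_3$. Define the operator $\Theta=\bra\phi M_1M_2M_3M_4\ket\phi$ on $AB$.
For every integer $q\ge1$ there are operators $f_j$ on $A$ and $g_j$ on $B$, all
of norm at most $1$, with
\[
\Bigl\|\Theta-\sum_{j=1}^q f_j\otimes g_j\Bigr\|\le\frac1q .
\]
\end{lemma}
\begin{proof}
Fix an orthonormal basis $(e_i)$ of $R_2$ and write
\[
M_2(\phi_1\otimes\phi_2)=\sum_i x_i\otimes e_i,\qquad
M_3(\phi_2\otimes\phi_3)=\sum_i e_i\otimes y_i .
\]
Then $\sum_i\|x_i\|^2\le1$ and $\sum_i\|y_i\|^2\le1$. Reorder the product as
$M_3(M_1M_4)M_2$. Since $M_1M_4$ does not act on $R_2$,
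\[
\Theta=\sum_i \bra{\phi_1}M_1\ket{x_i}\otimes\bra{y_i}M_4\ket{\phi_3}.
\]
The right side is a linear function of $\sum_i\ket{x_i}\bra{y_i}$, an operator of
trace norm at most $1$ by Cauchy--Schwarz. Take its singular value decomposition
$\sum_j\kappa_j\ket{u_j}\bra{v_j}$, with $\kappa_1\ge\kappa_2\ge\cdots\ge0$ and
$\sum_j\kappa_j\le1$. This gives
\[
\Theta=\sum_j\kappa_j\,a_j\otimes g_j,\qquad
a_j=\bra{\phi_1}M_1\ket{u_j},\quad g_j=\bra{v_j}M_4\ket{\phi_3}.
\]
The families $(u_j)$ and $(v_j)$ are orthonormal, so
$\sum_j a_ja_j^\dagger\preceq I$ and $\sum_j g_j^\dagger g_j\preceq I$. The terms
with $j>q$ sum to the product of the block row $(a_j\otimes I)$, the diagonal
matrix $(\kappa_j)$, and the block column $(I\otimes g_j)$. The row and the column
have norm at most $1$, and $\kappa_j\le1/q$ for $j>q$. So this sum has norm at
most $1/q$. Set $f_j=\kappa_ja_j$, and pad with zero terms if needed.
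\end{proof}

The second lemma is a monogamy statement. Its proof adapts the
mutual-information argument of Brand\~ao and Harrow~\cite{BH13} and of Brand\~ao,
Piani, and Horodecki~\cite{BPH15}. We ask for accuracy only on a given list of
inputs, so that no dimension appears.

\begin{lemma}\label{lem:monogamy}
Let $\cN$ be a $k$-extendible channel, and let $\beta_1,\dots,\beta_m$ be
operators on its input with trace norm at most $1$. There is a
measure-and-prepare channel $\cN'$ with
$\|\cN(\beta_j)-\cN'(\beta_j)\|_1\le23\sqrt{m^3/k}$ for all $j$.
\end{lemma}
\begin{proof}
First suppose that the $\beta_j$ are states. Choose $j$ uniformly, apply the
extension of $\cN$ to $\beta_j$, and measure the $k$ outputs one at a time as
follows. Let $w$ be the list of results from the first $t-1$ outputs. Let
$\sigma_{j,w}$ be the state of output $t$ given $j$ and $w$, and let $\tau_w$ be
its state given only $w$. States conditioned on impossible events are chosen
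arbitrarily. Pick a fresh uniform index $i\in\{1,\dots,m\}$. Measure output $t$
with the projector onto the positive eigenspace of $\sigma_{i,w}-\tau_w$ and its
complement. The result $w_t$ consists of $i$ and the outcome. This procedure does
not use $j$.

With probability $1/m$ we have $i=j$. In that case the outcome distributions on
$\sigma_{j,w}$ and $\tau_w$ have $\ell_1$-distance $\|\sigma_{j,w}-\tau_w\|_1$.
Pinsker's inequality therefore bounds the conditional mutual information, in nats,
from below:
\[
I(j;w_t\mid w)\ge\frac1{2m}\E\|\sigma_{j,w}-\tau_w\|_1^2 .
\]
By the chain rule, the left sides for $t=1,\dots,k$ sum to at most $\ln m$. Hence
some $t$ has $\E\|\sigma_{j,w}-\tau_w\|_1^2\le2m\ln m/k$. Conditioned on any one
value of $j$, this expectation is at most $2m^3/k$.

Let $\cN'$ apply the extension, obtain $w$ from the first $t-1$ outputs, and
prepare $\tau_w$. Then $\cN'(\beta_j)=\E[\tau_w\mid j]$. Measuring other outputs
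does not change the marginal of output $t$, so
$\cN(\beta_j)=\E[\sigma_{j,w}\mid j]$. These differ by at most $\sqrt{2m^3/k}$.

In general, split the Hermitian and anti-Hermitian parts of $\beta_j$ by the signs
of their eigenvalues. This writes $\beta_j$ as a combination of four states whose
coefficients have total absolute value at most $2$. Applying the first case to all
$4m$ states gives error at most $2\sqrt{2(4m)^3/k}\le23\sqrt{m^3/k}$.
\end{proof}

\section{A Random Separator}\label{sec:separator}

From now on we are in the setting of Theorem~\ref{thm:main}, on a graph that
satisfies~\eqref{eq:volume}. We set
\[
C=16500+8r,\qquad \lambda=10b+50\lceil\log n\rceil\le110\,b\log n,\qquad \eta=n^{-4}.
\]
This section is purely combinatorial. It defines a random set $W\subseteq V$ on
which we will sample the outputs.

\subsection{Sites and Modes}

Apply Lemma~\ref{lem:carving} to $G$ with $k=2r$ and $\eps=1/D$. We call its
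clusters \emph{cells}; they have diameter at most $8rD\log n$. Let $S$ be the
leftover set, whose elements we call \emph{sites}. The \emph{site graph} $\Gamma$
has node set $S$ and joins two sites if their distance in $G$ is at most $10T$.
Adjacency and touching of sites always refer to $\Gamma$.

Assign each node of $B_G(S,4T)$ to a nearest site, breaking ties by identifiers.
The nodes assigned to a site $s$ form its \emph{fiber}. Each site will get one of
three \emph{modes}, which selects a part of its fiber:
\begin{itemize}
\item \emph{core} selects only $s$;
\item \emph{skin} selects the nodes $v$ of the fiber with $\dist_G(v,S)>2T$;
\item \emph{full} selects the whole fiber.
\end{itemize}
The set $W$ consists of all selected nodes. An assignment of modes is
\emph{admissible} if no core site is adjacent to a skin site.

\begin{lemma}\label{lem:separates}
If the modes are admissible, then every connected component of
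$G^{2r}[V\setminus W]$ lies in one cell, or in the fibers of a $\Gamma$-connected
set of skin sites.
\end{lemma}
\begin{proof}
A component that avoids $S$ lies in one cell, since cells are more than $2r$
apart. Otherwise it contains an unselected site, which must be a skin site.

Suppose that $v\notin W$ lies in the fiber of a skin site $s$, and that
$v'\notin W$ is within distance $2r\le2T$ of $v$. As $\dist_G(v,S)\le2T$, the node
$v'$ lies in the fiber of some site $s'$, and $\dist_G(s,s')\le8T$. So $s'$ is
equal or adjacent to $s$. It is not a core site, by admissibility, and it is not
full, because $v'\notin W$. Hence it is a skin site. The claim follows by
induction along paths.
\end{proof}

\subsection{Clusters, Regions, and Switch Layers}

Apply Lemma~\ref{lem:carving} to $\Gamma$ with $k=11$ and $\eps=T/D$. The word
\emph{cluster} now refers to this partition, and $S'$ denotes its leftover set.
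The \emph{halo} of a cluster $K$ is $J=J^1\cup\dots\cup J^5$, where $J^i$ is the
set of sites at $\Gamma$-distance exactly $i$ from $K$. Put $K^+=K\cup J$. The
sets $K^+$ do not touch one another, and each has $G$-diameter at most
$440D\log n+100T\le540D\log n$. Sites that lie in no $K^+$ are \emph{free}, and
$F$ is the set of free sites. All halo sites and free sites belong to $S'$.

Inside each graph $\Gamma[K^+]$ we run a deterministic process, similar to the
moat growing of Goemans and Williamson~\cite{GW95}. All neighborhoods in the
process are taken in $\Gamma[K^+]$. It maintains a family of connected sets that
do not touch one another. These are called \emph{regions}, and each is
\emph{active} or \emph{closed}.

Initially, the regions are the connected components of the set consisting of $J$
and its neighbors, and all are active. A halo site is \emph{open} until it first
belongs to a closed region. The \emph{load} of an active region is its number of
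open halo sites, which is always positive.

While there is an active region, pick one of smallest load, say $h$, and start an
\emph{attempt} with it. The attempt repeats the following step on its current
region $Y$. Let $Y_1$ and $Y_2$ be the sets of sites at distance exactly $1$ and
$2$ from $Y$; they may be empty.
\begin{enumerate}
\item If $Y\cup Y_1\cup Y_2$ touches no other region, it replaces $Y$. We call
this step \emph{clean}.
\item Otherwise, $Y\cup Y_1\cup Y_2$ is merged with all regions that it touches,
and the union replaces them and $Y$. If one of these other regions was active, the
attempt \emph{aborts}, and the union is an active region.
\end{enumerate}
The attempt \emph{succeeds} once it has made $\lambda h$ clean steps. Its region
$X$ then becomes closed, and we write $J_X$ for the $h$ halo sites that stop being
open. The sets $Y_1$ from the clean steps of successful attempts are the
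\emph{switch layers}.

We continue to call $X$ a closed region even if it is later absorbed. The sets
$J_X$ partition $J$, and any two closed regions are nested or do not touch. The
maximal ones are the \emph{final} regions.

We can now assign the modes. Halo sites and free sites are core sites. Each switch
layer tosses an independent fair coin, which makes all its sites core or all its
sites skin. Every other site is full.

\begin{lemma}\label{lem:pieces}
For every outcome of the coins, each connected component of $G^{2r}[V\setminus W]$
has $G$-diameter $O(D\log n)$.
\end{lemma}
\begin{proof}
The halo and its neighbors in $K^+$ lie in regions from the start. After a clean
step, so do $Y_1$ and all its neighbors. At the start of a step, on the other
hand, $Y_1$ is disjoint from all regions. So a switch layer lies in $K$, and it
touches neither the halo nor an earlier switch layer. It follows that the modes
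are well defined and admissible, and that every connected set of skin sites lies
in one cluster. Now apply Lemma~\ref{lem:separates}.
\end{proof}

\subsection{The Regions Are Small}

For a nonempty set $Y$ of sites, let $\wt(Y)$ be its $\Gamma$-diameter plus one.
If a family of sets is connected under the relation of touching, the weight of its
union is at most the sum of their weights.

\begin{lemma}\label{lem:weight}
The process in $K^+$ terminates, and its final regions have total weight at most
$15\lambda|J|\log n$.
\end{lemma}
\begin{proof}
Each initial region is a union of radius-$1$ balls around its halo sites. So there
are at most $|J|$ initial regions, with total weight at most $3|J|$. A step adds
at most $4$ to the total weight. A step that is not clean reduces the number of
regions, so there are at most $|J|$ such steps.

An attempt with load $h$ makes at most $\lambda h$ clean steps. Charge $\lambda$
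to each of its $h$ open sites. If the attempt aborts, these sites join a region of
load at least $2h$, because $h$ was the smallest load. The load of a site's region
never decreases while the site is open. Hence each site is charged for at most
$\log n$ aborted attempts and one successful attempt. The final weight is at most
$7|J|+4\lambda|J|(1+\log n)\le15\lambda|J|\log n$.
\end{proof}

Consider the subgraph of $\Gamma$ induced by $F$ and the final regions of all
clusters. A \emph{group} is a nonempty set consisting of all free sites of one
connected component of this subgraph. The next lemma is the only place where we
use~\eqref{eq:volume}.

\begin{lemma}\label{lem:groups}
Every group has $G$-diameter at most $D$.
\end{lemma}
\begin{proof}
Otherwise there is a path in that subgraph from a free site $v$ to a site $v'$
with $\dist_G(v,v')>D$. Stop it at the first such $v'$, so that it lies in
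$B_G(v,11D)$. Every $K^+$ that it meets then lies in $B_G(v,551D\log n)$. Let $N$
be the number of sites of $S'$ in this last ball. Part~2 of
Lemma~\ref{lem:carving}, used for $\Gamma$ and then for $G$, gives
\[
N\le\frac TD\,\bigl|S\cap B_G(v,991D\log n)\bigr|
\le\frac T{D^2}\,\bigl|B_G(v,(991+8r)D\log n)\bigr|
\le\frac{D}{C\,b\,T\log^2n}.
\]
The path is covered by free sites, of weight $1$ each, and by final regions. By
Lemma~\ref{lem:weight}, those that it meets have total weight at most
$15\lambda N\log n$. Therefore
\[
\dist_G(v,v')\le10T\cdot15\lambda N\log n\le16500\,D/C\le D,
\]
a contradiction.
\end{proof}

\section{Breaking the Entanglement Around a Cluster}\label{sec:break}

For a set $Y$ of sites, let $\supp Y=B_G(Y,5T)$. Measuring nodes in the fibers of
$Y$ acts only on $\supp Y$. We will repeatedly use that
\begin{equation}\label{eq:disjoint}
\text{sets of sites that do not touch have disjoint supports.}
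\end{equation}
To \emph{run} $Y$ means to toss the coins of the switch layers in $Y$, measure the
selected nodes in the fibers of $Y$, and store the coins and outcomes in a
classical \emph{record}. We do this only for sets that split no switch layer.
Disjoint sets can be run in any order, since all the measurements commute.

Fix a cluster $K$. For a set $Y\subseteq K^+$ and a closed region $X$, define
\[
\partial Y=\supp Y\cap\supp(K^+\setminus Y),\qquad L_X=\supp J_X\cap\supp F .
\]
Thus $\partial Y$ consists of the registers that $Y$ shares with the rest of
$K^+$, and $L_X$ of those that $J_X$ shares with the free sites. Each $J_X$ is the
halo part of a union of initial regions, so different sets $J_X$ do not touch.
Also, in $K^+$ only $J^5$ can touch $F$. Hence the sets $L_X$ partition
$\supp K^+\cap\supp F$. Moreover, $L_X$ is disjoint from $\supp(K^+\setminus X)$,
since $X$ contains all neighbors of $J_X$ in $K^+$.

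Let $\rho_K$ be the state obtained by running $K^+$ on $\Omega$ and keeping only
the record and the registers $L_X$. The goal of this section is the following.

\begin{proposition}\label{prop:cluster}
Let $n_K$ be the number of closed regions in $K^+$. Then $\rho_K$ is within
distance $n_K\eta$ of a finite mixture of states
$\ket y\bra y\otimes\bigotimes_X\alpha_X$, where $y$ is a value of the record and
$\alpha_X$ is a state of $L_X$.
\end{proposition}

We prove this by induction on the nested regions. For a closed region $X$, let
$n_X$ count the closed regions contained in $X$, including $X$. Let $\rho_X$ be
obtained by running $X$ on $\Omega$ and keeping the following disjoint systems:
the record, $\partial X$, and $L_{X'}$ for each closed region $X'\subseteq X$.

\begin{lemma}\label{lem:region}
The state $\rho_X$ is within distance $n_X\eta$ of a state that is separable over
these systems and whose record is classical.
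\end{lemma}
\begin{proof}
\emph{Step 1: Replacing the children.} Call the maximal closed regions strictly
inside $X$ its \emph{children}; there may be none. They touch neither one another
nor $J_X$. Run them first. By~\eqref{eq:disjoint}, this produces the tensor
product of their states $\rho_{X'}$ and leaves all registers outside their
supports in the initial state. By induction, we can replace each $\rho_{X'}$ by a
separable state, at a total cost of $(n_X-1)\eta$.

Condition on one product term in each of these mixtures. Each child $X'$ now
supplies a fixed state on $\partial X'$, in tensor product with everything else.
The rest of the run of $X$ uses no other register of $\supp X'$. So it suffices to
prove the following claim: \emph{for any fixed states on the sets $\partial X'$,
running the remaining sites of $X$ gives a state within $\eta$ of one that is
separable over the new classical record, $L_X$, and $\partial X$.}

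\medskip\noindent
\emph{Step 2: The state before the successful attempt has low rank.} Let $X_0$ be
the region at the start of the attempt that closed $X$. Put $h=|J_X|$ and
$J_X^i=J_X\cap J^i$. The set $X_0$ consists of $J_X$, some children, and a set
$X^\circ\subseteq K$ of full sites. Run $J_X$ and $X^\circ$, and let $\omega$ be
the resulting state of two systems. The \emph{left} system is $L_X$ with the
record of $J_X$. The \emph{right} system is $\partial X_0$ with the record of
$X^\circ$.

Let $R=\supp(J_X^2\cup J_X^3)$, and divide it into
\[
R_2=\supp J_X^3\cap\supp J_X^2,\qquad R_1=\supp J_X^3\setminus R_2,\qquad
R_3=\supp J_X^2\setminus R_2 .
\]
Let $A=\supp(J_X^4\cup J_X^5)\setminus R$, and let $B$ consist of all other
registers still present. By~\eqref{eq:disjoint}, $A$ contains $\supp J_X^5$, and
$B$ contains $\supp X^\circ$, $\partial X_0$, and every $\partial X'$. So the
state before this run has the form $\xi_A\otimes\ket\phi\bra\phi\otimes\xi_B$,
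where $\phi$ is the part of $\Omega$ on $R$.

Let $\cE_A$ be the channel on $A$ that runs $J_X^5$ and keeps its record and
$L_X$. Let $\cE_B$ be the channel on $B$ that runs $X^\circ$ and keeps its record
and $\partial X_0$.

Halo sites are core sites, so running $J_X^1\cup\dots\cup J_X^4$ has at most
$2^{bh}$ outcomes $z$. The projector for $z$ is $\Pi_z=M_1M_2M_3M_4$, where $M_i$
belongs to the layer $J_X^{5-i}$. By~\eqref{eq:disjoint}, these projectors satisfy
the hypothesis of Lemma~\ref{lem:rank}. Put $\Theta_z=\bra\phi\Pi_z\ket\phi$, and
write $\omega=\sum_z\ket z\bra z\otimes\omega_z$. We claim that
\begin{equation}\label{eq:omega}
\omega_z=(\cE_A\otimes\cE_B)\bigl(\Theta_z(\xi_A\otimes\xi_B)\bigr).
\end{equation}
To see this, take an operator $O$ on the outputs of $\cE_A\otimes\cE_B$, and let
$Q$ be its image under the adjoint map. Then $Q$ is a sum of products of
projectors $P_v^a$ and operators on $L_X\cup\partial X_0$. These last registers
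avoid $\supp(J_X^1\cup\dots\cup J_X^4)$, so $Q$ commutes with $\Pi_z$. Also, $Q$
does not act on $R$. Writing $\xi=\xi_A\otimes\ket\phi\bra\phi\otimes\xi_B$, we get
\[
\Tr(O\omega_z)=\Tr(Q\,\Pi_z\,\xi\,\Pi_z)=\Tr(Q\,\Pi_z\,\xi)
=\Tr\bigl(Q\,\Theta_z(\xi_A\otimes\xi_B)\bigr),
\]
which proves~\eqref{eq:omega}.

Apply Lemma~\ref{lem:rank} to each $\Theta_z$ with $q=4\cdot2^{bh}/\eta$. A term
$f\otimes g$ contributes
$\bigl(\ket z\bra z\otimes\cE_A(f\xi_A)\bigr)\otimes\cE_B(g\xi_B)$ to $\omega$,
and both factors have trace norm at most $1$. The remainder for each $z$
contributes trace norm at most $1/q$. Thus there are left operators $\gamma_j$ and
right operators $\beta_j$, all of trace norm at most $1$, with
\begin{equation}\label{eq:lowrank}
\Bigl\|\omega-\sum_{j=1}^m\gamma_j\otimes\beta_j\Bigr\|_1\le\frac\eta4,
\qquad m=2^{bh}q=2^{2bh+2}n^4 .
\end{equation}

\medskip\noindent
\emph{Step 3: The attempt is a highly extendible channel.} Consider a step of the
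attempt, from $Y$ to $Y'$. It defines a channel from (right record, $\partial Y$)
to (right record, $\partial Y'$), as follows. The channel reads the record as a
classical value. It prepares the fixed states of the children absorbed in this
step, and prepares the other new registers of $\supp Y'$ as in $\Omega$. It runs
the new sites outside these children, extends the record, and discards all
registers outside $\partial Y'$. This describes the step correctly, because the
registers of $\supp Y$ that are needed later all lie in $\partial Y$, and because
$Y'$ touches no child that is absorbed later. The left system is not involved.

For a clean step, this channel is $2$-extendible. The reason is the same as for
the erasure channel with erasure probability $1/2$~\cite{BDS97}. Call a register
\emph{near} if it is within distance $T$ of $S$, and \emph{far} otherwise.
By~\eqref{eq:disjoint}, both $\supp Y_2$ and $\partial Y'$ avoid $\supp Y$. So the
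input registers are used only when the switch layer $Y_1$ is run. If its coin says
core, only near registers are acted on. If its coin says skin, only far registers
are acted on. Thus the step is the average of two channels, each of which records
its own coin value. One uses only the record and the near part of $\partial Y$,
and the other uses only the record and the far part. Copy the classical record,
apply both channels with separate fresh registers, and swap their outputs with
probability $1/2$. This is a $2$-extension.

The attempt has $\lambda h$ clean steps. So the composition $\cN$ of all its steps
is $k$-extendible for $k=2^{\lambda h}$. The state in the claim is
$(\mathrm{id}\otimes\cN)(\omega)$.

\medskip\noindent
\emph{Step 4: Applying monogamy.} By the choice of $\lambda$,
\[
k\ge2^{10bh+22}n^{28}\ge46^2m^5/\eta^2 .
\]
Let $\cN'$ be the channel that Lemma~\ref{lem:monogamy} gives for $\cN$ and the
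operators $\beta_j$ in~\eqref{eq:lowrank}. Then
\[
\|(\mathrm{id}\otimes\cN)(\omega)-(\mathrm{id}\otimes\cN')(\omega)\|_1
\le m\cdot23\sqrt{m^3/k}+2\cdot\frac\eta4\le\eta .
\]
Since $\omega$ is a state and $\cN'$ is measure-and-prepare,
$(\mathrm{id}\otimes\cN')(\omega)$ is separable between left and right. Finally,
measure both records in their standard bases. This leaves
$(\mathrm{id}\otimes\cN)(\omega)$ unchanged and does not increase the distance. It
makes the approximation separable over the classical record, $L_X$, and
$\partial X$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Run the final regions first. They do not touch, so their states are in tensor
product. Replace these states using Lemma~\ref{lem:region}, at a total cost of
$n_K\eta$. The remaining sites of $K^+$ act only on the sets $\partial X$ of final
regions and on unused registers. So in each product term, running them extends the
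record and leaves the states of all the $L_X$ as separate factors.
\end{proof}

\section{The Classical Algorithm}\label{sec:algorithm}

\subsection{Sampling and Completion}

The randomized algorithm has four stages. Quantum states occur in it only as
classical descriptions.

\begin{enumerate}
\item Compute $S$, the fibers, the clusters, the regions, and the groups.
\item Each cluster $K$ determines $\rho_K$ and a mixture as in
Proposition~\ref{prop:cluster}, and samples one term $(y,(\alpha_X)_X)$ of it. The
record $y$ fixes the modes in $K^+$ and the outputs of the selected nodes in its
fibers. The cluster sends each $\alpha_X$ to the free sites adjacent to $J_X$.
\item Consider the state of $\supp F$ that is $\alpha_X$ on each $L_X$ and
$\Omega_v$ on each other register $v$. Each group samples the outcomes of
measuring its own sites in this state, and uses them as outputs.
\item Each connected component of $G^{2r}[V\setminus W]$ searches for a labeling
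of its nodes that, together with the outputs on $W$, is accepted by all nodes
within distance $r$ of it. If there is none, it outputs arbitrary labels.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}, randomized part]
The first carving takes $\tO(D)$ rounds. The second takes $\tO(D/T)$ rounds on
$\Gamma$, each of which costs $10T$ rounds on $G$. Every other computation is done
by a leader of one set $K^+$, one group, or one component in stage~4, using the
radius-$O(T)$ neighborhood of that set and the messages described above. All these
sets have diameter $O(D\log n)$, by Lemmas~\ref{lem:pieces} and~\ref{lem:groups}.
So the algorithm takes $\tO(D)$ rounds.

Compare it with the ideal experiment that runs all of $S$ on $\Omega$. There, the
coins determine $W$, and given the coins, the outputs on $W$ follow the marginal
of $\mu$. So with probability at least $1-\delta$, they extend to a valid labeling
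of $G$.

In the ideal experiment we may run all the sets $K^+$ before $F$. Their supports
are disjoint. At that point the records and $\supp F$ are therefore in the state
$\bigotimes_K\rho_K$, together with unused registers in their initial states.
There are at most $n$ closed regions in total, as the sets $J_X$ are disjoint and
nonempty. So replacing each $\rho_K$ by its mixture changes the final distribution
by at most $n\eta=n^{-3}$.

Stages~2 and~3 sample exactly this modified experiment. Indeed, different groups
do not touch, so their supports are disjoint. Moreover, each nonempty $L_X$ lies
in the support of a single group. This is because all free sites whose supports
meet $L_X$ are adjacent to $J_X$, which lies in one connected final region. Given
the samples of stage~2, the groups thus measure disjoint factors of a product
state, and their outcomes are independent. We can round the sampling probabilities
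so that finitely many random bits suffice, at a further cost of $n^{-3}$.

Hence, with probability at least $1-\delta-n^{-2}$, the outputs on $W$ extend to a
valid labeling. In that case every search in stage~4 succeeds. Each radius-$r$
ball meets at most one component of $G^{2r}[V\setminus W]$. If it meets one, its
center accepts because of that component's search. If it meets none, its center
accepts because a valid extension exists. So the output is valid.
\end{proof}

\subsection{Derandomization}

We now apply the conditional-expectation argument of Ghaffari, Harris, and
Kuhn~\cite{GHK18}. We include it to show that it works instance by instance, with
our error bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}, deterministic part]
Let $\delta\le1/n$. Isolated nodes can choose valid labels on their own. After the
randomized algorithm has run, a node $v$ raises a flag if it has a neighbor with a
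larger identifier and some node of $B_G(v,1)$ rejects. If a non-isolated node
rejects, then it or a neighbor raises a flag. The node with the largest identifier
never raises one. So the expected number of flags is at most
$(n-1)(n^{-1}+n^{-2})<1$.

Each flag depends only on the view and the random bits within some distance
$t=\tO(D)$. Apply Theorem~\ref{thm:nd} to $G^{2t}$ and process the colors in
order. Each component of the current color fixes the random bits of its nodes so
that the conditional expectation of the number of flags within distance $t$ of it
does not increase. It can do this from its radius-$2t$ neighborhood. Components of
the same color are more than $2t$ apart, so they influence disjoint sets of flags
and can act in parallel.

When all bits are fixed, the number of flags is an integer smaller than $1$.
Running the algorithm with these bits therefore gives a valid labeling. The total
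time is $t\cdot\polylog n=\tO(D)$.
\end{proof}

\subsection{Implications for General Graphs and Graphs of Polynomial Growth}

For an LCL, $b$ and $r$ are constants. By adding idle rounds we may assume
$T\ge r$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $T\ge n$, gather each connected component in $O(n)$ rounds and solve it
directly. Otherwise, take $D=(CbnT^2\log^2n)^{1/3}\ge T$. The right side
of~\eqref{eq:volume} is then $n$, so Theorem~\ref{thm:main} applies to every
graph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
By Theorem~\ref{thm:general}, a $T$-round quantum algorithm must satisfy
$n^{1/3}T^{2/3}=\widetilde\Omega(n^\gamma)$. Solve for $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The left side of~\eqref{eq:volume} is $O(D^\alpha\log^3n)$. So~\eqref{eq:volume}
holds for $D=(cT^2\log^5n)^{1/(3-\alpha)}$, where $c$ is a sufficiently large
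constant. Since $\alpha\ge1$, we have $D\ge T$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Ball Carving}\label{app:carving}

The procedure below is the classical ball-growing argument~\cite{AP90,LS93}, made
distributed as in~\cite{GKM17}. We give the proof because we need the local
counting bound in part~2.

\begin{proof}[Proof of Lemma~\ref{lem:carving}]
Process the nodes in any order. If the current node has not been removed, let
$B_i$ be its radius-$i$ ball in the subgraph of $H^k$ induced by the remaining
nodes. Take the least $i\ge0$ with $|B_{i+1}|\le(1+\eps)|B_i|$. Make $B_i$ a
cluster, add the shell $B_{i+1}\setminus B_i$ to $Z$, and remove $B_{i+1}$.

We have $2^{\eps i}\le(1+\eps)^i\le n$. So $B_{i+1}$ has $H$-diameter at most
$2k(i+1)\le d$. All remaining nodes within distance $k$ of $B_i$ are removed with
it, which proves part~1. For part~2, a cluster whose shell meets $A$ lies in
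$B_H(A,d)$. The clusters are disjoint, and each shell has at most $\eps$ times as
many nodes as its cluster.

Processing a node reads and changes only nodes within distance $d$ of it. Apply
Theorem~\ref{thm:nd} to $H^{2\lceil d\rceil}$, and order the nodes by color and
then by identifier. Monochromatic components of the same color are more than $2d$
apart, so each can simulate its part of the process independently. This takes
$d\cdot\polylog n$ rounds in total.
\end{proof}

\end{document}
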